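\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\st}{\smallfrown_{\rm st}}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\TMSupp}{TMSupp}
\DeclareMathOperator{\tvol}{tvol}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Span}{Span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{headthm}{Theorem}
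\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[The positivity criterion for tropical multidegrees]{When does the positivity criterion for tropical multidegrees hold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cid-Ruiz proved that the positive multidegrees of a projection-pure and facet-selectable tropical variety are determined by the dimensions of its projections and form a polymatroid.
We replace these two hypotheses by one condition that is necessary and sufficient.
We then determine when the theorem persists under products with $\RR$ and under a class of tropical modifications that we call tame.
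If either hypothesis persists, then so does the other, and all the tropical volume polynomials are Lorentzian.
This happens exactly when the recession fan and its products with linear spaces satisfy the Alexandrov--Fenchel inequalities.
Tameness is not needed for surfaces, and it cannot be omitted in any higher dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Castillo, Cid-Ruiz, Li, Monta\~no, and Zhang \cite{CCLMZ} showed that the dimensions of the projections of an irreducible multiprojective variety decide which of its multidegrees are positive.
For tropical varieties the same statement can fail, and one has to find a substitute for irreducibility.

Let $\Gamma\subset N_\RR=\RR^{m_1}\times\cdots\times\RR^{m_p}$ be a tropical variety of dimension $d$.
For $I\subseteq[p]$, let $\Pi_I$ be the projection onto the factors indexed by $I$, and put $r_\Gamma(I):=\dim\Pi_I(\Gamma)$.
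Fix tropical divisors $\Lambda_i\subset\RR^{m_i}$ that are \emph{positive}, that is, have nonempty stable intersection with every tropical curve.
For $\bk\in\NN^p$, consider the \emph{slice}
$$
\Gamma_\bk\;:=\;\Gamma\st\big(\Pi_1^{-1}(\Lambda_1)\big)^{k_1}\st\cdots\st\big(\Pi_p^{-1}(\Lambda_p)\big)^{k_p}.
$$
Write $|\bn|_I:=\sum_{i\in I}n_i$ and $|\bn|:=|\bn|_{[p]}$.
The \emph{tropical multidegrees} of $\Gamma$ are the numbers $\deg_{\uL}^\bn(\Gamma):=\deg(\Gamma_\bn)$ with $|\bn|=d$, and $\TMSupp(\Gamma)$ is the set of $\bn$ for which they are positive.

He \cite{He} proved the positivity criterion when $\Gamma$ is \emph{translation-admissible}, which means that $\Gamma+V$ is pure-dimensional for all rational subspaces $V$.
Cid-Ruiz \cite{CR} weakened this to two conditions.
One calls $\Gamma$ \emph{projection-pure} if each $\Pi_I(\Gamma)$ is the support of a tropical variety.
One calls it \emph{facet-selectable} if, whenever $|\bn|=d$ and $|\bn|_I\le r_\Gamma(I)$ for all $I$, some facet $\sigma$ has $|\bn|_I\le\dim\Pi_I(\sigma)$ for all $I$.

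\begin{theorem}[{Cid-Ruiz \cite[Theorem A]{CR}}]\label{thm_CR}
Let $\Gamma$ be projection-pure and facet-selectable.
Then $r_\Gamma$ is the rank function of a polymatroid, and for $\bn\in\NN^p$ with $|\bn|=d$,
$$
\deg_{\uL}^\bn(\Gamma)>0\quad\Longleftrightarrow\quad|\bn|_I\le r_\Gamma(I)\ \text{ for all }I\subseteq[p].
$$
\end{theorem}

We call $\Gamma$ \emph{polymatroidal} if both conclusions hold.
Our first result gives the weakest possible hypothesis for Theorem~\ref{thm_CR}.
It is a tropical form of Krull's principal ideal theorem.

\begin{headthm}[Theorem~\ref{thm_krull}]\label{thmA}
A tropical variety $\Gamma$ is polymatroidal if and only if
$$
\dim\Pi_J(\Gamma_{\bk+\ee_i})\;\ge\;\dim\Pi_J(\Gamma_\bk)-1
$$
for all $J\subseteq[p]$, $i\in[p]$ and $\bk\in\NN^p$ with $\Gamma_{\bk+\ee_i}\ne\varnothing$.
It is enough to check this when $|J|\le2$ and the left-hand side is zero.
\end{headthm}

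We also find all $(m_1,\ldots,m_p;d)$ for which one hypothesis of Theorem~\ref{thm_CR} can simply be deleted (Proposition~\ref{prop_formats}).
For instance, projection-purity is never needed when $p\le3$.
These statements are elementary consequences of the facet-wise criterion of \cite{CR}.

\medskip

Our main result concerns the dependence on the embedding.
An irreducible variety stays irreducible when one adjoins new coordinates, so the theorem of \cite{CCLMZ} holds for all its birational models at once.
Moreover, the volume polynomials of these models are Lorentzian \cite[Theorem~4.6]{BH}.
The tropical situation looks quite different.
Neither hypothesis of Theorem~\ref{thm_CR} implies the other, and together they do not imply translation-admissibility \cite[Example~2.10]{CR}.
Even translation-admissibility does not imply that the \emph{tropical volume polynomial}
$$
\tvol_{\Gamma,\uL}(\ttt)\;:=\;\sum_{|\bn|=d}\frac{d!}{\bn!}\,\deg_{\uL}^\bn(\Gamma)\,\ttt^\bn
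$$
is Lorentzian \cite[Proposition~4.3]{CR}.
We show that all these distinctions disappear once new coordinates are allowed.

In tropical geometry, one adjoins a coordinate by a \emph{modification} along a piecewise linear function $\varphi$ with effective divisor.
We call $\varphi$ \emph{tame} if it has a convex minorant that agrees with it on the singular locus of codimension two (Definition~\ref{def_tame}).
A \emph{model} of $\Gamma$ is a tropical fan in $N_\RR\times\RR^s$ obtained from the recession fan $\Rec(\Gamma)$ by finitely many tame modifications and products with $\RR$.
Its $s$ new coordinates may be grouped into new factors in any way.

\begin{headthm}[Theorem~\ref{thm_models}]\label{thmB}
For a tropical variety $\Gamma$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item Every model of $\Gamma$ is projection-pure.
\item Every model of $\Gamma$ is facet-selectable.
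\item Every model of $\Gamma$ is polymatroidal.
\item Every model of $\Gamma$ is translation-admissible.
\item Every tropical volume polynomial of every model of $\Gamma$ is Lorentzian.
\item For all $k\ge0$, the fan $\Rec(\Gamma)\times\RR^k$ satisfies the Alexandrov--Fenchel inequalities.
\end{enumerate}
When they hold, $\Gamma$ is polymatroidal and $\tvol_{\Gamma,\uL}$ is Lorentzian for every $\uL$.
\end{headthm}

Thus a statement about which multidegrees vanish, imposed on all models, forces the Hodge index inequalities among their values.
The proof is constructive.
If a $d$-dimensional fan violates one Alexandrov--Fenchel inequality, then $d+1$ explicit new coordinates destroy both hypotheses and both conclusions of Theorem~\ref{thm_CR} (Theorem~\ref{thm_detect}).

Condition (vi) holds for tropicalizations of irreducible varieties and for the Lorentzian fans of Ross \cite{Ross}, which include all Bergman fans.
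For surfaces, it says that one explicit matrix has a single positive eigenvalue, and Theorem~\ref{thmB} remains true with arbitrary modifications.
In every dimension $d\ge3$, the theorem becomes false with arbitrary modifications (Proposition~\ref{prop_wild}).

Cid-Ruiz asks when $\tvol_{\Gamma,\uL}$ is Lorentzian \cite[Question~1.2]{CR}.
Theorem~\ref{thmB} answers the version of this question in which all models are considered together.
The next result shows that its conclusion is optimal.
Here $\underline{\mathcal H}$ is the sequence of standard tropical hyperplanes, and $\bm:=(m_1,\ldots,m_p)$.

\begin{headcor}\label{corC}
As $\Gamma\subset N_\RR$ runs over the $d$-dimensional tropical varieties satisfying the conditions of Theorem~\ref{thmB}, the polynomial $\tvol_{\Gamma,\underline{\mathcal H}}$ runs over all nonzero Lorentzian polynomials of the form
$$
\sum_{|\bn|=d,\ \bn\le\bm}\frac{d!}{\bn!}\,c_\bn\ttt^\bn,\qquad c_\bn\in\NN.
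$$
\end{headcor}

The problem of finding a combinatorial substitute for irreducibility was posed by Yu \cite{Yu}.
Connectedness in codimension one is not enough \cite{He}, and neither is tropical irreducibility \cite{Lee}.
Babaee and Huh \cite{BaH} found tropical surfaces that violate the Hodge index theorem, and we use their tropical Laplacian.
Adiprasito and Babaee \cite{AB} obtained further examples by building in two orthogonal nef classes of positive square.
Our Lemma~\ref{lem_nodal} is a converse to that mechanism, based on the classical idea of nodal domains.
Ross \cite{Ross} proved that Lorentzian fans are closed under modifications along strictly convex functions.
We need a closure theorem for functions that are not even locally convex, on fans whose stars need not be Lorentzian (Theorem~\ref{thm_tame}).
Its proof uses Alexandrov's continuity method and a reduction to stars as in \cite{Car,BL,Ross}.

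We leave one point open.
The answer is positive for $d\le2$.

\begin{question}
In Theorem~\ref{thmB}(vi), does the case $k=0$ imply all the others?
\end{question}

\noindent\textbf{Convention.}
A tropical variety is a nonempty, finite, pure-dimensional, balanced rational polyhedral complex with positive integer weights, considered up to refinement.
A subset of $\NN^p$ is \emph{M-convex} if it is the set of lattice points of a polymatroid base polytope.
A form of degree $d$ is \emph{Lorentzian} if it is zero, or if it has nonnegative coefficients and M-convex support and each of its partial derivatives of order $d-2$ has at most one positive eigenvalue.

\medskip

\noindent\textbf{Outline.}
Section~\ref{sec_krull} proves Theorem~\ref{thmA}.
Section~\ref{sec_AF} derives purity from the Alexandrov--Fenchel inequalities, and Section~\ref{sec_tame} shows that condition (vi) passes to tame modifications.
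Section~\ref{sec_detect} turns a violated inequality into an impure modification.
Section~\ref{sec_models} proves Theorem~\ref{thmB} and Corollary~\ref{corC}, and treats arbitrary modifications.

\section{Tropical multidegrees and the Krull property}\label{sec_krull}

In this section, we work with a fixed embedding.
We use the following results.

\begin{theorem}[{\cite[Theorem 3.5, Proposition 2.12, Theorem 2.14, Proposition 2.15]{CR}}]\label{thm_cited}
Let $\Gamma$ be a tropical variety of dimension $d$.
\begin{enumerate}[\rm (i)]
\item For $|\bn|=d$, we have $\deg_{\uL}^\bn(\Gamma)>0$ if and only if some facet $\sigma$ satisfies $|\bn|_I\le\dim\Pi_I(\sigma)$ for all $I$.
\item If $\Gamma$ is projection-pure, then $r_\Gamma$ is a polymatroid rank function.
\item The multidegrees do not change when $\Gamma$ or any $\Lambda_i$ is replaced by its recession fan.
\end{enumerate}
\end{theorem}

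By (i), the set $\TMSupp(\Gamma)$ is independent of $\uL$, and facet-selectability is equivalent to the positivity criterion of Theorem~\ref{thm_CR}.
For each facet $\sigma$, the function $I\mapsto\dim\Pi_I(\sigma)$ is a polymatroid rank function.
In any polymatroid, the rank of $I$ is the maximum of $|\bn|_I$ over the lattice points of the base polytope.
Hence $\TMSupp(\Gamma)\neq\varnothing$ and
\begin{equation}\label{eq_rank}
r_\Gamma(I)\;=\;\max\big\{|\bn|_I\mid\bn\in\TMSupp(\Gamma)\big\}.
\end{equation}

\begin{theorem}\label{thm_krull}
For a tropical variety $\Gamma$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\Gamma$ is polymatroidal.
\item $\TMSupp(\Gamma)$ is M-convex.
\item If $\Gamma_{\bk+\ee_i}\ne\varnothing$, then $\dim\Pi_J(\Gamma_{\bk+\ee_i})\ge\dim\Pi_J(\Gamma_\bk)-1$ for all $J\subseteq[p]$.
\item If $|J|\le2$ and $\Pi_J(\Gamma_{\bk+\ee_i})$ is finite and nonempty, then $\dim\Pi_J(\Gamma_\bk)\le1$.
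\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) follows from \eqref{eq_rank}.
Let $D:=\{\bk\mid\Gamma_\bk\ne\varnothing\}$.
Since $\deg^\bn_{\uL}(\Gamma_\bk)=\deg^{\bn+\bk}_{\uL}(\Gamma)$, the set $D$ consists of the vectors lying below some element of $\TMSupp(\Gamma)$.
For $\bk\in D$, formula \eqref{eq_rank} applied to $\Gamma_\bk$ gives
\begin{equation}\label{eq_slice}
\dim\Pi_J(\Gamma_\bk)\;=\;\max\big\{|\bb|\mid\bb\in\NN^J,\ \bk+\bb\in D\big\}.
\end{equation}
By \cite{HH}, condition (ii) is equivalent to the augmentation axiom:
\begin{center}
$(*)$\quad if $\ba,\bb\in D$ and $|\ba|<|\bb|$, then $\ba+\ee_j\in D$ for some $j$ with $a_j<b_j$.
\end{center}

Assume $(*)$, and let $\bk+\ee_i$ and $\bk+\bb$ lie in $D$, with $0\neq\bb\in\NN^J$.
We can augment $\bk+\ee_i$ from $\bk+\bb$ a total of $|\bb|-1$ times, and each step uses an index in $J$.
By \eqref{eq_slice}, this proves (iii).
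Clearly (iii) implies (iv).

Assume (iv).
We prove $(*)$ by induction on $\delta:=\sum_i\max(a_i-b_i,0)$.
The case $\delta=0$ is clear.
Otherwise, choose $i$ with $a_i>b_i$ and put $\bk:=\ba-\ee_i$.
Applying the induction hypothesis twice, we find $j$ and $l$ such that $\bk+\ee_j+\ee_l\in D$, $k_j<b_j$ and $k_l<b_l$.
Since $k_i\ge b_i$, we have $j,l\ne i$, and so $a_j<b_j$ and $a_l<b_l$.
For $J=\{j,l\}$ we have $\dim\Pi_J(\Gamma_\bk)\ge2$.
By (iv), the set $\Pi_J(\Gamma_\ba)$ has positive dimension.
By \eqref{eq_slice}, one of $\ba+\ee_j$ and $\ba+\ee_l$ lies in $D$.
\end{proof}

\begin{example}
The sum of the planes $\Span(\ee_1,\ee_2)$ and $\Span(\ee_3,\ee_4)$ in $\RR^3\times\RR$ has $\TMSupp=\{(2,0),(1,1)\}$.
It is polymatroidal, but its first projection is not pure.
So Theorem~\ref{thm_krull} covers strictly more varieties than Theorem~\ref{thm_CR}.
\end{example}

Put $m:=|\bm|$.
If $\min(d,m-d)\le1$, then every nonempty set of vectors $\bn\le\bm$ with $|\bn|=d$ is M-convex, so every $\Gamma$ is polymatroidal.
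The remaining cases are as follows.

\begin{proposition}\label{prop_formats}
Fix $\bm$ and $2\le d\le m-2$, and consider $d$-dimensional tropical varieties in $N_\RR$.
\begin{enumerate}[\rm (i)]
\item All the facet-selectable ones are polymatroidal if and only if $p\le3$.
\item All the projection-pure ones are polymatroidal if and only if at most one $m_i$ exceeds $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\ba\le\bm$, let $L_\ba$ be spanned by the first $a_i$ basis vectors of the $i$-th factor, for all $i$.
Then $\TMSupp(L_\ba)=\{\ba\}$.

(i) Let $p\le3$.
On the hyperplane $|\bn|=d$, each nontrivial inequality $|\bn|_I\le r_\Gamma(I)$ bounds one coordinate from above or below.
A nonempty set cut out by such bounds is M-convex.
If $p\ge4$, choose $\ba\le\bm-\ee_1-\ee_2-\ee_3-\ee_4$ with $|\ba|=d-2$, and take $\Gamma=L_{\ba+\ee_1+\ee_2}\cup L_{\ba+\ee_3+\ee_4}$.
The inequalities for $I=\{i\}$, for $I=[p]\setminus\{i\}$, and for $I=\{i,j\}$ with $i\le2<j\le4$ leave only the two vectors of $\TMSupp(\Gamma)$.
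So $\Gamma$ is facet-selectable, but $\TMSupp(\Gamma)$ is not M-convex.

(ii) Let $m_2=\cdots=m_p=1$ and let $\Gamma$ be projection-pure.
Suppose that $|\bn|=d$ and $|\bn|_I\le r_\Gamma(I)$ for all $I$, and put $B:=\{i\ge2\mid n_i=1\}$.
The set $\Pi_{B\cup\{1\}}(\Gamma)$ is pure of dimension $d$, and $r_\Gamma(B)=|B|$.
Hence some facet $\sigma$ has both $\dim\Pi_{B\cup\{1\}}(\sigma)=d$ and $\dim\Pi_B(\sigma)=|B|$.
For $J\subseteq B$, it follows that $\dim\Pi_J(\sigma)=|J|$ and $\dim\Pi_{J\cup\{1\}}(\sigma)\ge d-|B\setminus J|=n_1+|J|$.
So $\Gamma$ is facet-selectable, and Theorem~\ref{thm_CR} applies.
If $m_1,m_2\ge2$, choose $\ba\le\bm-2\ee_1-2\ee_2$ with $|\ba|=d-2$, and take $\Gamma=L_{\ba+2\ee_1}\cup L_{\ba+2\ee_2}$.
Under each $\Pi_I$, the images of the two subspaces are nested or have equal dimension.
So $\Gamma$ is projection-pure, but $\TMSupp(\Gamma)$ is not M-convex.
\end{proof}

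\section{Piecewise linear functions and Alexandrov--Fenchel fans}\label{sec_AF}

In this section, we show that the Alexandrov--Fenchel inequalities imply translation-admissibility.
From now until Section~\ref{sec_models}, $N$ is an arbitrary lattice.

A \emph{fan cycle} in $N_\RR$ is a balanced pure-dimensional rational fan with rational weights, up to refinement.
It is \emph{effective} if its weights are nonnegative.
A \emph{tropical fan} is a nonzero effective fan cycle with integer weights.
A \emph{PL function} is a function $N_\RR\to\RR$ that is linear, with rational coefficients, on each cone of a complete rational fan.
It is \emph{integral} if these coefficients are integers.
We write $\varphi^+:=\max(\varphi,0)$ and $\varphi^-:=\max(-\varphi,0)$.

A smooth projective fan $\Sigma$ is \emph{adapted} to finitely many PL functions and fan cycles if the functions are linear on its cones and the cycles are Minkowski weights on it.
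Such fans exist \cite[Theorems 6.1.18 and 11.1.9]{CLS}.
For a ray $\rho$ of $\Sigma$, let $v_\rho$ be its primitive generator.
The \emph{Courant function} $x_\rho$ is linear on the cones of $\Sigma$, equals $1$ at $v_\rho$, and vanishes on the other rays.

Let $Z$ be a fan cycle of dimension $e$ and $\varphi$ a PL function.
The \emph{divisor} $\varphi\cdot Z$ gives an $(e-1)$-dimensional cone $\tau$ of an adapted fan the weight
\begin{equation}\label{eq_div}
\sum_{\sigma\supset\tau}\omega_Z(\sigma)\,(\varphi-\ell)(v_{\sigma\setminus\tau}).
\end{equation}
Here $\ell$ is a linear function equal to $\varphi$ on $\tau$, and $\sigma\setminus\tau$ is the ray of the $e$-dimensional cone $\sigma$ outside $\tau$.
This product is bilinear, commutative and local, and it depends only on the restriction of $\varphi$ to $|Z|$.
It vanishes for linear $\varphi$, and $f_*(f^*\varphi\cdot Z)=\varphi\cdot f_*Z$ for a map of lattices $f$.
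For these and the following standard facts, see \cite{AR,FS,Katz,JY} and \cite[\S2]{Ross}.

\begin{enumerate}[\rm (F1)]
\item If $h$ is convex and $Z$ is effective, then $h\cdot Z=(h\cdot N_\RR)\st Z$ is effective.
If $h$ is strictly convex on $\Sigma$, then $|h\cdot Z|$ is the whole codimension-one skeleton of $|Z|$.
Every tropical fan divisor is $h\cdot N_\RR$ for a convex $h$.
\item Let $Z$ be effective, $h$ convex, and $\varphi\ge h$ on $|Z|$.
If $\varphi=h$ at a relative interior point of $\tau$, then $\tau$ has nonnegative weight in $\varphi\cdot Z$.
(Apply \eqref{eq_div} to $\varphi-h$ with $\ell=0$.)
\item If $Z$ is a curve, then $\deg(\varphi\cdot Z)=\sum_\rho\omega_Z(\rho)\varphi(v_\rho)$.
\item Let $Z^\rho\subset N_\RR/\RR v_\rho$ be the star of $Z$ at $\rho$, and let $\varphi^\rho$ be the function induced by $\varphi$, which is defined up to a linear function.
Then $(\varphi\cdot Z)^\rho=\varphi^\rho\cdot Z^\rho$, and $\varphi^\rho$ inherits convexity and strict convexity.
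For a curve $Z$, we have $\deg(x_\rho\cdot Z)=\deg(Z^\rho)$.
\item Let $Z$ be effective and let $\ell_1,\ldots,\ell_k$ be rational linear forms.
Then $\ell_1^+\cdots\ell_k^+\cdot Z\ne0$ if and only if the $\ell_i$ are linearly independent on some facet of $Z$.
\end{enumerate}

A two-dimensional fan cycle $S$ has the \emph{intersection form} $q_S(g,g'):=\deg(g\cdot g'\cdot S)$, which we extend to real coefficients.
We say that a symmetric bilinear form $q$ has \emph{index at most one} if it is not positive definite on any plane.
Such a form has the following elementary property:
\begin{equation}\label{eq_hodge}
q(h,h)>0,\ \ q(g,h)=0\quad\Longrightarrow\quad q(g,g)<0\ \text{ or }\ g\in\ker q.
\end{equation}
The next lemma is well known.

\begin{lemma}\label{lem_AF}
For an effective fan cycle $Z$ of dimension $e\ge2$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item For all convex $g,g',h_1,\ldots,h_{e-2}$, the cycle $S=h_1\cdots h_{e-2}\cdot Z$ satisfies the Alexandrov--Fenchel inequality $q_S(g,g')^2\ge q_S(g,g)\,q_S(g',g')$.
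\item For every such $S$, the form $q_S$ has index at most one.
\item For all convex $h_1,\ldots,h_s$, the polynomial $\deg\big((t_1h_1+\cdots+t_sh_s)^e\cdot Z\big)$ is Lorentzian.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i) and $S\neq0$.
Let $A$ be strictly convex on an adapted fan $\Sigma$, so that $q_S(A,A)>0$.
If $g$ is linear on the cones of $\Sigma$, then $g+cA$ is convex for large $c$.
The inequality for $g+cA$ and $A$ reads $q_S(g,A)^2\ge q_S(g,g)q_S(A,A)$.
So $q_S$ is negative semidefinite on $A^\perp$, which gives (ii).

Assume (ii) and $Z\ne0$.
If the $h_i$ are strictly convex on an adapted fan, then all coefficients in (iii) are positive, and the polynomial is Lorentzian by definition.
The general case follows because Lorentzian polynomials form a closed set \cite[Theorem~2.25]{BH}.

Finally, apply (iii) to $g,g',h_1,\ldots,h_{e-2}$.
It shows that the Gram matrix of $g,g'$ for $q_S$ is not positive definite.
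Its entries are nonnegative, so (i) follows.
\end{proof}

\begin{definition}
An effective fan cycle $Z$ is \emph{Alexandrov--Fenchel} (AF) if $\dim Z\le1$ or $Z$ satisfies the conditions of Lemma~\ref{lem_AF}.
It is \emph{stably AF} if $Z\times\RR^k$ is AF for all $k\ge0$.
\end{definition}

By Lemma~\ref{lem_AF}(i), both properties are preserved by pushforwards and by multiplication with convex functions.

\begin{example}\label{ex_AF}
The following fans are stably AF.
\begin{enumerate}[\rm (i)]
\item Tropicalizations of irreducible subvarieties of complex tori.
This class is closed under products with $\RR$.
The polynomial in Lemma~\ref{lem_AF}(iii) is the volume polynomial of nef divisors on the closure of the subvariety in a toric variety, so \cite[Theorem~4.6]{BH} applies.
\item Lorentzian fans in the sense of Ross.
They satisfy the Alexandrov--Fenchel inequalities, they are closed under products, and the notion does not depend on the quasi-projective fan structure \cite[Proposition~3.2, \S5, Theorem~7.2]{Ross}.
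They include linear spaces, fan curves, and Bergman fans.
They also include every two-dimensional tropical fan $S$ whose matrix $\big(q_S(x_\rho,x_{\rho'})\big)$, for one adapted fan, has exactly one positive eigenvalue.
\end{enumerate}
\end{example}

\begin{proposition}\label{prop_pure}
Let $\Gamma$ be an AF tropical fan and $f:N\to N'$ a map of lattices.
Then $f(|\Gamma|)$ is the support of a tropical fan.
In particular, $\Gamma$ is translation-admissible, and it is projection-pure for every product decomposition.
\end{proposition}

\begin{proof}
Let $d=\dim\Gamma$ and $e=\dim f(|\Gamma|)$.
Choose $A$ strictly convex on a fan adapted to $\Gamma$, and set $Y_j:=f_*(A^{d-j}\cdot\Gamma)$.
By (F1), $|Y_j|$ is the union of the images of the $j$-dimensional cones of $\Gamma$ on which $f$ is injective.
Thus $Y_j\ne0$ exactly when $j\le e$.
By Carath\'eodory's theorem, $f(|\Gamma|)=\bigcup_j|Y_j|$.
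So it suffices to show that $|Y_j|\subseteq|Y_{j+1}|$ for $1\le j<e$.

Suppose not.
Choose a fan $\Sigma'$ adapted to $Y_j$ and $Y_{j+1}$ that has a ray contained in $|Y_j|$ but not in $|Y_{j+1}|$.
Its Courant function $x$ vanishes on $|Y_{j+1}|$.
Let $H$ be strictly convex on $\Sigma'$, and let $q$ be the intersection form of $(f^*H)^{j-1}A^{d-j-1}\cdot\Gamma$.
The projection formula gives
$$
q(f^*H,f^*H)=\deg(H^{j+1}\cdot Y_{j+1})>0,\qquad q(f^*x,f^*H)=q(f^*x,f^*x)=0.
$$
By \eqref{eq_hodge}, $f^*x\in\ker q$.
But $q(f^*x,A)=\deg(xH^{j-1}\cdot Y_j)>0$ by (F1) and (F3), a contradiction.

For translation-admissibility, note that $\Gamma+V$ is the preimage of the image of $\Gamma$ in $N_\RR/V$.
\end{proof}

\section{Tame modifications}\label{sec_tame}

In this section, we extend the Alexandrov--Fenchel inequalities from convex functions to tame functions.
For a fan cycle $Z$ and integral PL functions $\varphi_1,\ldots,\varphi_s$, define
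$$
Z[\varphi_1,\ldots,\varphi_s]\;:=\;\max(w_1,\varphi_1)\cdots\max(w_s,\varphi_s)\cdot(Z\times\RR^s),
$$
where $w_1,\ldots,w_s$ are the coordinates of $\RR^s$.
For $s=1$, this is Mikhalkin's modification \cite{Mik,AR}.
It consists of the graph of $\varphi$ over $Z$ and the cones $\{(v,w)\mid v\in\tau,\ w\le\varphi(v)\}$, each with the weight of $\tau$ in $\varphi\cdot Z$.
The general case is an iteration of this one, so $Z[\varphi_1,\ldots,\varphi_s]$ pushes forward to $Z$.
Multiplying $Z\times\RR^s$ by $w_s^+$ restricts it to $w_s=0$.
Hence
\begin{equation}\label{eq_cut}
w_s^+\cdot Z[\varphi_1,\ldots,\varphi_s]\;=\;(\varphi_s^+\cdot Z)[\varphi_1,\ldots,\varphi_{s-1}]\times\{0\},
\end{equation}
and likewise for the other indices.

\begin{definition}\label{def_tame}
A \emph{book} is a cycle $C\times L$, where $L$ is a rational subspace and $C$ is a tropical fan curve in $N'_\RR$, for a splitting $N=N'\oplus(L\cap N)$.
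A point $v$ of a tropical fan $\Gamma$ is \emph{mild} if $\Gamma$ agrees near $v$ with the translate of a book by $v$.

An integral PL function $\varphi$ is \emph{tame on $\Gamma$} if $\varphi\cdot\Gamma$ is effective and there is a convex PL function $\psi$ such that $\psi\le\varphi$ on $|\Gamma|$, with equality at all points of $|\Gamma|$ that are not mild.
If $\varphi_1,\ldots,\varphi_s$ are tame on $\Gamma$, we call $\Gamma[\varphi_1,\ldots,\varphi_s]$ a \emph{tame modification} of $\Gamma$.
\end{definition}

All points outside the codimension-two skeleton are mild, and all convex integral functions are tame.
Unlike convexity, tameness depends on the weights of $\Gamma$.
We begin with the local situation.
The proof is modeled on the divisorial polytopes of Ilten and S\"uss \cite{IS}.

\begin{lemma}\label{lem_book}
Let $B=C\times L$ be a book, and let $\varphi_1,\ldots,\varphi_k$ be PL functions such that each $\varphi_i\cdot B$ is effective.
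Then $\varphi_1\cdots\varphi_k\cdot B$ is effective and AF.
\end{lemma}

\begin{proof}
Let $c_1,\ldots,c_s$ be the primitive ray generators of $C$, with weights $a_1,\ldots,a_s$.
Then $s\geq2$ and $\sum a_jc_j=0$.
Give $\RR^s/\RR(a_1,\ldots,a_s)$ the image of $\ZZ^s$ as its lattice, and let $\widetilde C$ be the curve in it with rays $\ee_j$ and weights $a_j$.
The linear map $f$ that sends $\ee_j$ to $c_j$ and is the identity on $L$ satisfies $f_*(\widetilde C\times L)=B$.
The fan $\widetilde C\times L$ is AF by Example~\ref{ex_AF}(ii).
By the projection formula, it suffices to prove the following claim: if $\varphi\cdot B$ is effective, then $f^*\varphi$ agrees on $\widetilde C\times L$ with a convex PL function.

By \eqref{eq_div}, $\varphi$ is convex on each page $L+\RR_{\ge0}c_j$.
Let $P\subset L^\vee$ be the polytope of linear forms $\mu$ with $\mu\le\varphi$ on $L$.
For $\mu\in P$, put
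$$
g_j(\mu)\;:=\;\max\big\{b\in\RR\mid\mu(y)+bt\le\varphi(y+tc_j)\text{ for all }y\in L,\ t\ge0\big\}.
$$
This is finite because $\varphi$ is Lipschitz, and it is concave in $\mu$.
If $\mu(y)+bt$ is a linear piece of $\varphi$ on the $j$-th page, then convexity gives $\mu\in P$ and $b=g_j(\mu)$.

Let $\mu$ be a vertex of $P$.
Then $\varphi=\mu$ on a full-dimensional cone $\tau$ of $L$.
The adjacent linear pieces are $\mu(y)+g_j(\mu)t$, so the weight of $\tau$ in $\varphi\cdot B$ is $\sum_ja_jg_j(\mu)$.
This sum is therefore nonnegative at the vertices of $P$.
By concavity, it is nonnegative on all of $P$.

Now take any linear piece $\mu(y)+bt$ of $\varphi$ on the $j$-th page.
We can choose rational numbers $b_i\le g_i(\mu)$ with $b_j=b$ and $\sum_ia_ib_i=0$.
Then $(b_1,\ldots,b_s,\mu)$ is a linear function on the ambient space of $\widetilde C\times L$.
It lies below $f^*\varphi$ on $\widetilde C\times L$ and equals it on the given piece.
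The maximum of these finitely many linear functions proves the claim.
\end{proof}

\begin{lemma}\label{lem_pencil}
Let $Q_t=Q_0+tR$ be symmetric bilinear forms on a finite-dimensional real vector space.
Assume that, for each $t\in[0,1]$ and $g\in\ker Q_t$, either $R(g,g)<0$ or $g\in\ker R$.
If $Q_0$ has index at most one, then so does $Q_1$.
\end{lemma}

\begin{proof}
After dividing by $\ker Q_0\cap\ker R$, we may assume that $R$ is negative definite on each $\ker Q_t$.
The set of $t$ for which $Q_t$ has index at most one is closed.
Let $t<1$ belong to it, and let $W$ be the sum of the nonpositive eigenspaces of $Q_t$.
It has codimension at most one.
On the unit sphere of $W$ we have $Q_t\le0$, and $R<0$ wherever $Q_t=0$.
By compactness, $Q_{t+\delta}$ is negative definite on $W$ for all small $\delta>0$.
Hence the set is all of $[0,1]$.
\end{proof}

\begin{theorem}\label{thm_tame}
Let $\varphi_1,\ldots,\varphi_k$ be tame on a tropical fan $\Gamma$.
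Then $\varphi_1\cdots\varphi_k\cdot\Gamma$ is effective.
If $\Gamma$ is AF, then so is $\varphi_1\cdots\varphi_k\cdot\Gamma$.
\end{theorem}

\begin{proof}
By induction, both assertions hold for $Z:=\varphi_1\cdots\varphi_{k-1}\cdot\Gamma$.
Put $\varphi:=\varphi_k$, let $\psi$ be as in Definition~\ref{def_tame}, and set $u:=\varphi-\psi$.
Let $v$ be a relative interior point of a codimension-one cone $\tau$ of $Z$, in an adapted fan.
If $u(v)=0$, then $\tau$ has nonnegative weight in $\varphi\cdot Z$ by (F2).
If $u(v)>0$, then $v$ is a mild point of $\Gamma$, and the same follows from Lemma~\ref{lem_book} by locality.
So $\varphi\cdot Z$ is effective.

Now let $\Gamma$ be AF.
We may assume that $e:=\dim Z\ge3$.
Let $h_1,\ldots,h_{e-3}$ be convex, and put $T:=h_1\cdots h_{e-3}\cdot Z$.
Let $\Sigma$ be any fan adapted to all these data, and let $V$ be the space of real functions that are linear on its cones.
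Since $\Sigma$ can be taken arbitrarily fine, it suffices to show that $q_{\varphi\cdot T}$ has index at most one on $V$.
Fix a strictly convex PL function $A\in V$ and a rational $\varepsilon>0$.
For $t\in[0,1]$ and $g,g'\in V$, define
$$
\theta_t:=\varepsilon A+(1-t)\psi+t\varphi,\qquad
Q_t(g,g'):=\deg(g\,g'\theta_t\cdot T),\qquad
R_\rho(g,g'):=\deg(g\,g'x_\rho\cdot T).
$$
The form $R_\rho$ vanishes unless $\rho\subset|T|$.
Call a ray $\rho\subset|T|$ \emph{active} if $u(v_\rho)>0$.
Since $u\ge0$ on $|T|$, we have
$$
Q_t=Q_0+tR,\qquad R:=\sum_{\rho\text{ active}}u(v_\rho)R_\rho.
$$
The form $Q_0$ has index at most one, because $Z$ is AF and $\theta_0$ is convex.

Let $\rho$ be active.
Then $v_\rho$ is a mild point of $\Gamma$, so the star $\Gamma^\rho$ is a book.
By (F4), $R_\rho(g,g')=q_{T^\rho}(g^\rho,g'^\rho)$.
Moreover, each of $h_i^\rho$, $\varphi_i^\rho$, $\psi^\rho$ and $A^\rho$ has effective divisor on $\Gamma^\rho$.
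So Lemma~\ref{lem_book} shows that $R_\rho$ has index at most one, and that it is nonnegative on every pair taken from $A,\psi,\varphi$.
As $T^\rho\ne0$, we also have $R_\rho(A,A)>0$.
Therefore $R_\rho(\theta_t,\theta_t)>0$.

Let $g\in\ker Q_t$.
For each active $\rho$, we have $R_\rho(g,\theta_t)=Q_t(g,x_\rho)=0$.
By \eqref{eq_hodge}, either $R_\rho(g,g)<0$ or $g\in\ker R_\rho$.
Summing over the active rays, either $R(g,g)<0$ or $g\in\ker R$.
By Lemma~\ref{lem_pencil}, $Q_1$ has index at most one.
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor_closed}
A tame modification of a tropical fan $\Gamma$ is a tropical fan.
It is stably AF if $\Gamma$ is.
\end{corollary}

\begin{proof}
Let $\varphi_1,\ldots,\varphi_s$ be tame on $\Gamma$, with convex minorants $\psi_1,\ldots,\psi_s$.
The divisor of $\max(w_j,\varphi_j)$ on $\Gamma\times\RR^{s+k}$ is $\Gamma[\varphi_j]\times\RR^{s+k-1}$, which is effective.
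This function differs from its convex minorant $\max(w_j,\psi_j)$ only at points lying over mild points of $\Gamma$, and such points are mild.
So it is tame on $\Gamma\times\RR^{s+k}$.
Now apply Theorem~\ref{thm_tame} to these $s$ functions.
The modification is nonzero because it pushes forward to $\Gamma$.
\end{proof}

\section{Non-Lorentzian fans and impure modifications}\label{sec_detect}

In this section, we convert the failure of an inequality into the vanishing of a multidegree.
The first step is to split an eigenfunction of the tropical Laplacian into its positive and negative parts.

\begin{lemma}\label{lem_nodal}
Let $S$ be a two-dimensional tropical fan that is not AF.
Then there is an integral PL function $x$ such that $x^+\cdot S$ and $x^-\cdot S$ are effective and
$$
q_S(x^+,x^+)>0,\qquad q_S(x^-,x^-)>0,\qquad q_S(x^+,x^-)=0.
$$
\end{lemma}

\begin{proof}
For a sufficiently fine adapted fan, consider the symmetric matrix $M=\big(q_S(x_\rho,x_{\rho'})\big)$ indexed by the rays of $S$.
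It has two orthogonal eigenvectors $a',a''$ with positive eigenvalues.
We claim that there is a vector $a$ with entries of both signs such that
\begin{equation}\label{eq_sign}
a_\rho\,(Ma)_\rho>0\qquad\text{whenever }a_\rho\ne0.
\end{equation}
If $a'$ or $a''$ has entries of both signs, take that vector.
Otherwise we may assume that $a',a''\ge0$.
Being orthogonal, they have disjoint supports, and $a=a'-a''$ works.
After perturbing the nonzero entries of $a$ and rescaling, we may assume that $a$ is integral.

Put $x:=\sum a_\rho x_\rho$.
By (F3), the weight of $\rho$ in $x\cdot S$ is $(Ma)_\rho$.
On the open set $\{x>0\}$, the curve $x^+\cdot S$ agrees with $x\cdot S$, so its weights there are positive by \eqref{eq_sign}.
On $\{x<0\}$ it is empty.
On the rays where $x=0$, its weights are nonnegative by (F2) with $h=0$.
Hence $x^+\cdot S$ is effective, and $x^-$ vanishes on its support.
By (F3),
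$$
q_S(x^+,x^-)=0\qquad\text{and}\qquad q_S(x^+,x^+)=\sum_{a_\rho>0}a_\rho(Ma)_\rho>0.
$$
The same argument applies to $-x$.
\end{proof}

In higher dimension, the functions $x^\pm$ have effective divisors only on a surface section $S$ of $\Gamma$.
We get around this by first passing to a modification of $\Gamma$ that equals $S\times\RR^{d-2}$ on a large open set.

\begin{theorem}\label{thm_detect}
Let $\Gamma\subset N_\RR$ be a $d$-dimensional tropical fan that is not AF.
Then two successive tame modifications of $\Gamma$ produce a tropical fan
$$
\Gamma''\;\subset\;N_\RR\times\RR^{d-1}\times\RR^2
$$
that is neither projection-pure nor facet-selectable.
If the last factor is split as $\RR\times\RR$, then $r_{\Gamma''}$ is not submodular.
This holds for every decomposition of $N_\RR$ into factors.
\end{theorem}

\begin{proof}
Put $n:=d-2\geq0$.
There are convex $h_1,\ldots,h_n$ such that the intersection form of $S:=h_1\cdots h_n\cdot\Gamma$ is positive definite on a plane.
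This persists if we subtract a linear function from $h_i$, add a small multiple of the maximum norm, and rescale.
So we may assume that each $h_i$ is integral and positive away from the origin.
Let $x$ be given by Lemma~\ref{lem_nodal} for $S$, and choose a positive integer $K$ with $|x|\le Kh_i$ for all $i$.

\smallskip
{\sc Step 1: The modifications.}
Let $\Gamma':=\Gamma[h_1,\ldots,h_n]$, with new coordinates $z=(z_1,\ldots,z_n)$.
On $N_\RR\times\RR^n$, define
$$
\psi:=K\max(0,z_1,\ldots,z_n),\qquad\varphi_+:=\max(x,\psi),\qquad\varphi_-:=\max(-x,\psi).
$$
We check that $\varphi_\pm$ is tame on $\Gamma'$, with convex minorant $\psi$.
Let $(v,z)\in|\Gamma'|$ be a point where $\varphi_\pm>\psi$.
Then $\pm x(v)>0$, so $v\ne0$.
Also $Kz_i<|x(v)|\le Kh_i(v)$ for all $i$.
Near this point we therefore have $\max(z_i,h_i)=h_i$, so $\Gamma'$ agrees with $S\times\RR^n$ and $\varphi_\pm$ agrees with $x^\pm$.
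Every nonzero point of $S$ is mild, so $(v,z)$ is mild.
By Lemma~\ref{lem_nodal}, $\varphi_\pm\cdot\Gamma'$ is effective near $(v,z)$.
Where $\varphi_\pm=\psi$, it is effective by (F2).
This proves tameness.
We set
$$
\Gamma''\;:=\;\Gamma'[\varphi_+,\varphi_+,\varphi_-],
$$
with new coordinates $w_1,w_2,w_3$.

\smallskip
{\sc Step 2: Intersection numbers.}
Write $\zeta$ for the product $z_1^+\cdots z_n^+$, which restricts $\Gamma\times\RR^{n+3}$ to $z=0$.
On this subspace, $\max(z_i,h_i)=h_i$ and $\varphi_\pm=x^\pm$.
By commutativity, $\zeta\cdot\Gamma''$ is the cycle $S[x^+,x^+,x^-]$, placed in $\{z=0\}$.
By \eqref{eq_cut} and Lemma~\ref{lem_nodal},
$$
\deg(w_1^+w_2^+\zeta\cdot\Gamma'')=q_S(x^+,x^+)>0,\qquad
\deg(w_i^+w_3^+\zeta\cdot\Gamma'')=q_S(x^+,x^-)=0\quad(i=1,2).
$$
Moreover, $w_3^+\zeta\cdot\Gamma''$ pushes forward to $x^-\cdot S\ne0$.
By (F5), we obtain:
\begin{enumerate}[\rm (a)]
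\item The $d$ forms $z,w_1,w_2$ are independent on some facet of $\Gamma''$.
\item The $d-1$ forms $z,w_3$ are independent on some facet of $\Gamma''$.
\item On each facet where $z,w_3$ are independent, $w_1$ and $w_2$ are linear combinations of them.
\end{enumerate}

\smallskip
{\sc Step 3: Conclusion.}
Take $(z,w_3)\in\RR^{d-1}$ and $(w_1,w_2)\in\RR^2$ as the new factors, and let $Y$ be the image of $\Gamma''$ in their product.
By (a) and (b), $Y$ has dimension $d$, and its images in the two factors have dimensions $d-1$ and $2$.
By (c), no facet of $\Gamma''$ has both a $d$-dimensional image in $Y$ and a $(d-1)$-dimensional image in $\RR^{d-1}$.
So $Y$ is not the union of the $d$-dimensional images of facets, and hence it is not pure.
Also, the vector $(0,\ldots,0,d-1,1)$ satisfies the projection inequalities for $\Gamma''$ but for none of its facets.

Finally, split the last factor, and call the three new factors $\alpha,\beta,\gamma$.
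By (a)--(c), the sets $\{\alpha\}$, $\{\alpha,\beta\}$ and $\{\alpha,\gamma\}$ have rank $d-1$, whereas $\{\alpha,\beta,\gamma\}$ has rank $d$.
This violates submodularity.
\end{proof}

\begin{example}
Let $L_{ij}=\Span(\ee_i,\ee_j)\subset\RR^4$, and consider the translation-admissible surface
$$
S=5L_{12}+L_{13}+L_{14}+L_{23}+L_{24}+5L_{34}
$$
of \cite[Proposition~4.3]{CR}.
The vector $a$ of values of $x(v)=|v_1|+|v_2|-|v_3|-|v_4|$ on the rays $\pm\ee_i$ satisfies $Ma=6a$.
Hence the projection of $S[x^+,x^+,x^-]\subset\RR^7$ to the last three coordinates is not pure.
With all weights equal to $2$, the same support is the tropicalization of an irreducible surface, and then all models are translation-admissible.
So the purity of the models depends on the weights of $S$.
\end{example}

\section{Models and Lorentzian tropical volume polynomials}\label{sec_models}

We return to $N_\RR=\RR^{m_1}\times\cdots\times\RR^{m_p}$ and prove Theorem~\ref{thmB}, with one more equivalent condition.

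\begin{theorem}\label{thm_models}
Let $\Gamma\subset N_\RR$ be a tropical variety.
Each of the following properties holds for all models $\Delta$ of $\Gamma$ if and only if $\Rec(\Gamma)$ is stably AF:
\begin{enumerate}[\rm (i)]
\item $\Delta$ is projection-pure.
\item $\Delta$ is facet-selectable.
\item $\Delta$ is polymatroidal.
\item $\Delta$ is translation-admissible.
\item The tropical volume polynomial of $\Delta$ is Lorentzian for all positive tropical divisors.
\item $r_\Delta$ is submodular.
\end{enumerate}
In that case, $\Gamma$ is polymatroidal and $\tvol_{\Gamma,\uL}$ is Lorentzian for every $\uL$.
\end{theorem}

\begin{proof}
Suppose that $\Rec(\Gamma)$ is stably AF.
By Corollary~\ref{cor_closed}, so is every model $\Delta$.
Proposition~\ref{prop_pure} gives (i) and (iv).
For (v), we may assume by Theorem~\ref{thm_cited}(iii) that the divisors are fans.
By (F1), the tropical volume polynomial is then one of the polynomials of Lemma~\ref{lem_AF}(iii), so it is Lorentzian.
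(This is automatic if $\dim\Delta\le1$.)
Its support is M-convex, so Theorem~\ref{thm_krull} gives (iii), and hence (ii) and (vi).
The last assertion follows in the same way, since $\Gamma$ and $\Rec(\Gamma)$ have the same multidegrees.

Conversely, suppose that $\Rec(\Gamma)\times\RR^k$ is not AF for some $k$.
Theorem~\ref{thm_detect} provides models for which (i), (ii) and (vi) fail.
A model that violates (i) also violates (iv), since $\Delta+\ker\Pi_I=\Pi_I^{-1}(\Pi_I(\Delta))$ and a pure image of $\Delta$ is the support of a tropical fan.
A model that violates (ii) also violates (iii), and hence (v) by Theorem~\ref{thm_krull}.
\end{proof}

For Corollary~\ref{corC}, we use a theorem of J.~Ross, S\"uss, and Wannerer \cite[Theorem~1.2]{RSW}.
It says that if $\sum_{\bn\le\bm}c_\bn\ttt^\bn/\bn!$ is Lorentzian, then the differential operator $\sum_\bn c_\bn\partial^{\bm-\bn}$ preserves Lorentzian polynomials.
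The polynomials may involve further variables, since one can append zeros to $\bm$.

\begin{proof}[Proof of Corollary~\ref{corC}]
One inclusion follows from Theorem~\ref{thm_models}.
For the other, let the $c_\bn$ be given.
Let $\eta_i$ be the convex function $-\min(0,v_1,\ldots,v_{m_i})$ of the coordinates of the $i$-th factor, so that $\eta_i\cdot N_\RR=\Pi_i^{-1}(\mathcal H_i)$.
Define
$$
\Gamma\;:=\;\sum_\bn c_\bn\,\eta_1^{m_1-n_1}\cdots\eta_p^{m_p-n_p}\cdot N_\RR.
$$
For $|\ba|=m$, the degree of $\eta_1^{a_1}\cdots\eta_p^{a_p}\cdot N_\RR$ is $1$ if $\ba=\bm$, and $0$ otherwise.
So $\Gamma$ is a tropical fan with multidegrees $c_\bn$.
Let $h_1,\ldots,h_s$ be convex on $N_\RR\times\RR^k$.
Since linear spaces are AF, the polynomial
$$
F(y,t):=\deg\Big(\big(\textstyle\sum_iy_i\eta_i+\sum_jt_jh_j\big)^{m+k}\cdot(N_\RR\times\RR^k)\Big)
$$
is Lorentzian.
By the theorem just quoted and \cite[Theorem~2.10]{BH}, so is
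$$
\Big(\sum_\bn c_\bn\partial_y^{\bm-\bn}F\Big)(0,t)\;=\;\frac{(m+k)!}{(d+k)!}\,\deg\Big(\big(\textstyle\sum_jt_jh_j\big)^{d+k}\cdot(\Gamma\times\RR^k)\Big).
$$
Thus $\Gamma$ is stably AF.
\end{proof}

We finish by deciding in which dimensions the tameness condition can be dropped.

\begin{proposition}\label{prop_wild}
\leavevmode
\begin{enumerate}[\rm (i)]
\item Let $S$ be a two-dimensional AF tropical fan, and let $\varphi$ be an integral PL function with $\varphi\cdot S$ effective.
Then $S$ and $S[\varphi]$ are stably AF.
So for $d=2$, Theorem~\ref{thm_models} remains true if the construction of a model may begin with arbitrary modifications of the surface along effective divisors.
\item For each $d\ge3$, there are a stably AF tropical fan $\Gamma$ of dimension $d$ and an integral PL function $\Phi\ge0$ such that $\Phi\cdot\Gamma$ is effective and $\Gamma[\Phi]$ is not AF.
Hence some iterated modification of $\Gamma$ is neither projection-pure nor facet-selectable.
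\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Example~\ref{ex_AF}(ii), it suffices to show that $S':=S[\varphi]$ is AF.
Let $\Sigma$ be adapted to $S$ and $\varphi$.
Then $S'$ has a simplicial fan structure whose rays are among $(v_\rho,\varphi(v_\rho))$ and $(0,-1)$.
Any PL function $g$ can be written as $g=cw+g_0+g_1$, where $g_0$ is pulled back from a function linear on the cones of $\Sigma$, and $g_1$ vanishes on all these rays.
The function $g_0$ depends linearly on $g$.
By (F3), $q_{S'}(g_0,g_1)=0$.
On each two-dimensional cone of $S'$, the function $g_1$ is a combination of exceptional curves of a resolution of an affine toric surface.
Their intersection form is negative definite, so $q_{S'}(g_1,g_1)\le0$.
Therefore $q_{S'}(g,g)\le q_S(g_0,g_0)$, and $q_{S'}$ has index at most one.

\smallskip
(ii) It suffices to treat $d=3$ and then take the product with $\RR^{d-3}$.
Let $v_0,\ldots,v_7$ generate the rays of the fan of $\PP^7$, with Courant functions $y_0,\ldots,y_7$.
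Let $B$ be its three-dimensional skeleton with weight one.
This is the tropicalization of the complement of eight general planes in $\PP^3$.
Put $\nu:=v_1+v_2+v_3$ and $E:=\min(y_1,y_2,y_3)$.
Subdividing at $\nu$ blows up the point where the planes $1,2,3$ meet.
Each $y_i$ represents the hyperplane class $H$, and $E$ represents the exceptional divisor.
So $H^3=E^3=1$ and $H\cdot E=0$.
The cycle $y_0\cdot B$ has weight one on every $\Cone(v_i,v_j)$.
The cycle $E\cdot B$ has weight $1$ on $\Cone(v_i,v_j)$ and weight $-1$ on $\Cone(\nu,v_i)$, for distinct $i,j\in\{1,2,3\}$, and weight zero elsewhere.

Let $f$ be the quotient map by the primitive vector $v_0-\nu$, and let $\Gamma:=f_*B$.
This fan is stably AF.
The vectors $\bar v_i=f(v_i)$, $1\le i\le7$, satisfy the single relation $2(\bar v_1+\bar v_2+\bar v_3)+\bar v_4+\cdots+\bar v_7=0$.
So they generate the rays of a complete simplicial fan in $\RR^6$.
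Let $\bar y_1,\ldots,\bar y_7$ be its Courant functions, of which the first three are integral.
On $|B|$, we have $f^*\bar y_i=y_i+y_0$ for $i\le3$ and $f^*\bar y_i=y_i$ for $i\ge4$.
Hence $\Phi:=\min(\bar y_1,\bar y_2,\bar y_3)$ satisfies $f^*\Phi=y_0+E$ on $|B|$, and
$$
\Phi\cdot\Gamma\;=\;f_*\big(y_0\cdot B+E\cdot B\big).
$$
This cycle is effective: since $f(v_0)=f(\nu)$, the weight $-1$ on $\Cone(\nu,v_i)$ cancels against the weight $1$ on $\Cone(v_0,v_i)$.

The functions $\bar y_4$ and $\Phi-\bar y_4$ pull back to the classes $H$ and $E$.
Since $(aH+bE)^2(H+E)=a^2+b^2$, the surface $\Phi\cdot\Gamma$ is not AF.
By \eqref{eq_cut}, $w^+\cdot\Gamma[\Phi]=(\Phi\cdot\Gamma)\times\{0\}$, so $\Gamma[\Phi]$ is not AF either.
The last assertion follows from Theorem~\ref{thm_detect}.
\end{proof}

\end{document}
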